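\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\de}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cone}{\mathcal{C}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\title[Convex domains for $C^1$ metrics]{Convex domains of $C^1$ Finsler and Riemannian manifolds:\\ the sharp regularity in Bishop's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C60, 53C22, 58E10}
\keywords{Finsler manifolds, convex hypersurface, geodesics, low regularity}

\begin{document}

\begin{abstract}
Convexity of hypersurfaces and domains is studied for Finsler metrics with $C^1$ fundamental tensor. Infinitesimal convexity is shown to imply local convexity at every point where the exponential maps are defined and injective near the origin. If geodesics are determined by their initial data, it also implies geometric convexity and yields existence and multiplicity of connecting geodesics, with no regularity of the boundary. Among $C^{1,\omega}$ metrics there are two exact thresholds: local convexity follows for all of them if and only if $\omega$ is a Lipschitz modulus, and the other conclusions if and only if $\int_0^1 \de s/\sqrt{s\,\omega(s)}=\infty$.
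\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The convexity of a hypersurface $N$ bounding a domain $D$ (a connected open set) can be expressed through curvature or through geodesics. One says that $N$ is {\em infinitesimally convex} if its second fundamental form for the inner normal is non-negative, {\em locally convex} if short geodesics tangent to $N$ keep out of $D$, and {\em geometrically convex} if a geodesic in $\overline D$ with endpoints in $D$ cannot touch $N$. The domain itself is {\em convex} if any two of its points are joined by a geodesic in $D$ which is shortest among the curves in $D$. Only the first property can be checked by a computation, so one wants to deduce the others from it.

That infinitesimal convexity implies local convexity is due to do Carmo and Warner \cite{dw} in constant curvature and to Bishop \cite{b} for $C^4$ Riemannian metrics. Bartolo, Caponio, Germinario and S\'anchez \cite{bcgs} proved it for Finsler metrics with $C^{1,1}$ fundamental tensor and $C^{2,1}$ hypersurfaces. In the same setting they obtained the convexity of the domain and the multiplicity of its geodesics. Caponio \cite{c} carried their method to $C^{1,1}$ semi-Riemannian metrics and stated the equivalence for $C^2$ hypersurfaces, working with Lipschitz Christoffel symbols in a chart adapted to $N$. Herrera and S\'anchez \cite{hs} treat semi-Finsler metrics, with the regularity of \cite{bcgs}. The method rests on a Gronwall-type inequality, which requires a geodesic equation with Lipschitz coefficients.

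However, second fundamental forms and geodesics make sense for $C^1$ metrics. Our purpose is to determine what remains true at this level, and to remove the regularity of the boundary at the same time. In Section~\ref{s2} the notions of convexity are extended to the boundary of any open set. For infinitesimal convexity this is done by means of the $C^2$ hypersurfaces which touch the boundary from inside; for a $C^2$ boundary one recovers the usual notion.

Call $p$ a {\em normal point} if, both for the metric and for the reversed one, $\exp_p$ is well defined and injective on a neighborhood of $0\in T_pM$. All points are normal for a $C^{1,1}$ metric. The following result is proved in Section~\ref{s3}.

\begin{teo}\label{tA}{\bf [Bishop's theorem for $C^1$ metrics]}
Let $(M,F)$ be a Finsler manifold with $C^1$ fundamental tensor, let $N\subset M$ be a $C^1$ embedded hypersurface and let $p\in N$ be a normal point. If $N$ is infinitesimally convex in a neighborhood of $p$, with respect to one of its sides, then it is locally convex at $p$.
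\end{teo}

Nothing is assumed about the geodesics issuing from other points. For arbitrary boundaries we use the condition
\begin{itemize}
\item[(U)] two geodesics with the same position and velocity at some instant coincide.
\end{itemize}

\begin{teo}\label{tB}
Let $(M,F)$ have $C^1$ fundamental tensor and satisfy {\rm (U)}, and let $D\subset M$ be any open set. Then $\partial D$ is infinitesimally convex if and only if it is geometrically convex. If the points of $\partial D$ are normal, both properties are equivalent to local convexity.
\end{teo}

Section~\ref{s4} deals with the convexity of the domain. As in \cite{bcgs,cjs}, completeness is expressed through the closed balls $\overline B_s(p,r)$ of the symmetrized distance.

\begin{teo}\label{tC}
Let $(M,F)$ have $C^1$ fundamental tensor and satisfy {\rm (U)}, and let $D\subset M$ be any domain such that the sets $\overline D\cap\overline B_s(p,r)$ are compact. If $\partial D$ is infinitesimally convex, then $D$ is convex. If, in addition, $D$ is not contractible, any two of its points are joined by a sequence of geodesics in $D$ whose lengths tend to infinity.

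Conversely, if $D$ is convex, and either $D$ is a $C^2$ domain or the fundamental tensor is $C^{1,1}_{\rm loc}$, then $\partial D$ is infinitesimally convex.
\end{teo}

In particular, the three main results of \cite{bcgs} hold with no assumption on the boundary. The hypotheses on the metric are examined in Section~\ref{s5}. A {\em modulus} is a continuous, concave, non-decreasing function $\omega\colon[0,\infty[\to[0,\infty[$ which vanishes only at $0$. A metric is $C^{1,\omega}$ if the first derivatives of its fundamental tensor locally have a multiple of $\omega$ as a modulus of continuity.

\begin{teo}\label{tD}
Let $\omega$ be a modulus and $n\geq2$.
\begin{itemize}
\item[(i)] If $\omega(s)=O(s)$ as $s\to0$, infinitesimal convexity implies local convexity for all $C^{1,\omega}$ Finsler metrics and all open sets. Otherwise, $\R^n$ carries a complete $C^{1,\omega}$ Riemannian metric satisfying {\rm (U)} and a $C^\infty$ domain whose boundary is infinitesimally convex but not locally convex.
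\item[(ii)] If
\begin{equation}\label{KO}
\int_0^1\frac{\de s}{\sqrt{s\,\omega(s)}}=\infty,
\end{equation}
every $C^{1,\omega}$ Finsler metric satisfies {\rm (U)}, so that Theorems~\ref{tB} and~\ref{tC} apply. Otherwise, $\R^n$ carries a complete $C^{1,\omega}$ Riemannian metric for which the boundary of a half-space $D$ is infinitesimally but not geometrically convex, and some two points of $D$ are joined by no geodesic in $D$.
\end{itemize}
\end{teo}

Thus neither the injectivity of $\exp_p$ in Theorem~\ref{tA} nor (U) in Theorems~\ref{tB} and~\ref{tC} can be omitted. Moreover, geometric and local convexity are different notions below $C^{1,1}$. For $\omega(s)\sim s|\log s|^\alpha$, $\alpha\ge0$, the former always follows from infinitesimal convexity exactly when $\alpha\leq2$, and the latter exactly when $\alpha=0$. Condition \eqref{KO} is the one in V\'azquez's strong maximum principle \cite{v}. It is weaker than Osgood's condition, which is used for geodesics in \cite{akklt} and corresponds to $\alpha\le1$. Our examples are modelled on those of Hartman and Wintner \cite{h,hw}.

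As (U) carries no quantitative information, the Gronwall argument has to be replaced. We exhaust $D$, locally, by smooth domains which are strictly convex for small perturbations of the geodesic equation. A degree argument and the stability of geodesics then give interior cones of a fixed aperture. Conversely, such cones are needed to know that the exhausting domains are almost convex, so the two facts are proved together by a continuity method.

Several ingredients have well-known precedents. These are the concavity of the distance to a convex boundary \cite{cg}, Richberg's gluing \cite{r}, Whitehead's connectedness argument \cite{w}, almost convex exhaustions \cite{bgs}, and penalization with an estimate at the point nearest to the boundary \cite{g,bcgs}.

\section{Preliminaries}\label{s2}

Throughout, $M$ is a connected $C^\infty$ manifold of dimension $n\geq2$ and $h$ is an auxiliary complete $C^\infty$ Riemannian metric. The Finsler metric $F\colon TM\to[0,\infty[$ is continuous, positively homogeneous of degree one and positive off the zero section. With $L=F^2/2$, the fundamental tensor $g=\partial_y^2L$ is assumed to be positive definite and $C^1$ on $TM\setminus0$. Then $L=\frac12g[y,y]$ and $\partial_yL=gy$ are $C^1$ there. The {\em geodesics} are the $C^2$ curves which solve, in coordinates,
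\begin{equation}\label{spray}
\ddot\gamma=S(\gamma,\dot\gamma),\qquad S^i=g^{ij}\big(\partial_{x^j}L-y^k\partial_{x^k}\partial_{y^j}L\big),\quad S(x,0)=0 .
\end{equation}
They have constant speed. The map $S$ is continuous and positively homogeneous of degree two in $y$. The reversed metric $F(x,-y)$ corresponds to $S(x,-y)$. The symmetrized distance of two points is the mean of the two $F$-distances between them.

The Hessian of a function $\phi$ is $H_\phi(x,y)=\partial^2\phi(x)[y,y]+\de\phi(x)[S(x,y)]$. It does not depend on the chart, and for every $C^2$ curve $c$
\begin{equation}\label{chain}
(\phi\circ c)''=H_\phi(c,\dot c)+\de\phi\,[\ddot c-S(c,\dot c)].
\end{equation}

Let $D\subset M$ be open. We say that $\partial D$ is
\begin{itemize}
\item {\em infinitesimally convex} at $z\in\partial D$ if $H_\varphi(z,y)\le0$ for all $y\in\ker\de\varphi(z)$, whenever $\varphi$ is a $C^2$ function defined near $z$ with
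\begin{equation}\label{test}
\varphi(z)=0,\qquad \de\varphi(z)\ne0,\qquad \{\varphi>0\}\subset D;
\end{equation}
\item {\em locally convex} at $z\in\partial D$ if the following holds both for $F$ and for the reversed metric. There is an open neighborhood $V$ of $z$ such that, for each component $\Omega$ of $D\cap V$ with $z\in\partial\Omega$, there is a hyperplane $\Pi\subset T_zM$ such that no geodesic $\gamma\colon[0,1]\to M$ with sufficiently small $\dot\gamma(0)\in\Pi$ ends in $\Omega$;
\item {\em geometrically convex} if every geodesic $[0,1]\to M$ which has its endpoints in $D$, and is a $C^1$ limit of geodesics in $D$, lies in $D$.
\end{itemize}
When no point is mentioned, the property is required at all points of $\partial D$. The first definition is of viscosity type (compare \cite{wh}), and it is unchanged when $F$ is reversed. For a hypersurface, the definitions are applied to the chosen side in a neighborhood of the point.

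\begin{remark}\label{classical}
Let $D$ be a $C^k$ domain, that is, locally $D=\{\phi>0\}$ with $\phi\in C^k$ and $\de\phi\neq0$.

If $k\ge1$, then $\Omega$ agrees with $D$ near $z$ and necessarily $\Pi=T_z\partial D$. So local convexity has the meaning it has in \cite{b,bcgs}. For geometric convexity see Remark~\ref{geomC1}.

If $k\geq2$ and $\varphi$ satisfies \eqref{test}, then $\de\varphi(z)=\lambda\,\de\phi(z)$ with $\lambda>0$. Applying \eqref{chain} to curves in $\partial D$ gives $H_\varphi\le\lambda H_\phi$ on $T_z\partial D$. So infinitesimal convexity means that $H_\phi\le0$ on $T_z\partial D$, as usual.
\end{remark}

The next lemma contains the easy implications.

\begin{lem}\label{easy}
Assume that $\partial D$ is not infinitesimally convex at $z$. Then there are geodesics $\gamma_k\colon[-\tau,\tau]\to D$ converging in $C^1$ to a geodesic $\gamma$ with $\gamma(0)=z$ and $\gamma(t)\in D$ for $t\ne0$. Moreover, $\partial D$ is neither geometrically convex nor locally convex at $z$.
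\end{lem}

\begin{proof}
Take $\varphi$ as in \eqref{test} and $y\in\ker\de\varphi(z)$ with $H_\varphi(z,y)>0$. Choose $(z_k,y_k)\to(z,y)$ with $\varphi(z_k)>0$ and $\de\varphi(z_k)[y_k]=0$. By Peano's theorem and continuity there are $\tau,a>0$ such that, for large $k$, geodesics $\gamma_k$ with these data exist on $[-\tau,\tau]$, are bounded in $C^2$ and satisfy $(\varphi\circ\gamma_k)''\geq2a$. Hence $\varphi(\gamma_k(t))>at^2$, and a subsequence converges as required. This rules out geometric convexity.

Given $V$, the set $\{\varphi>0\}$ lies, near $z$, in a single component $\Omega$ of $D\cap V$. Any hyperplane contains either $y$ or a vector on which $\de\varphi(z)$ is positive. A geodesic with such an initial velocity enters $\Omega$ immediately.
\end{proof}

In a chart, $|\cdot|$, $\dist$ and $B(x,r)$ are Euclidean; we write $B_r=B(0,r)$ and $B=B_1$. A chart is {\em small} if its range contains $\overline B_{10}$ and $|S(x,y)|\le|y|^2/80$ there. Any chart centered at a given point becomes small after a large enough dilation.

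In a small chart, an {\em $\eps$-geodesic}, $0\le\eps\le1/80$, is a $C^2$ curve $c\colon[0,1]\to B_{10}$ with $|\ddot c-S(c,\dot c)|\le\eps|\dot c|^2$. It satisfies $|\ddot c|\le|\dot c|^2/40$, and integration gives
\begin{equation}\label{apriori}
|c(0)|\le1,\ |\dot c(0)|\le5\quad\Longrightarrow\quad |c|<7,\ \ |\dot c|\le\tfrac87|\dot c(0)|<6,\ \ |\ddot c|<1 .
\end{equation}
By these a priori bounds, the solutions with such initial data of all the equations considered below exist on $[0,1]$. Furthermore,
\begin{equation}\label{chord}
c([0,1])\subset\overline B\quad\Longrightarrow\quad \big|\dot c-(c(1)-c(0))\big|\le\tfrac1{20}|c(1)-c(0)|^2,\quad |\dot c|<3 .
\end{equation}
Indeed, $(|c-q|^2)''\geq|\dot c|^2$ for $q\in\overline B$. Taylor's formula with $q=c(0)$ and with $q=c(1)$ then gives $\int_0^1|\dot c|^2\le2|c(1)-c(0)|^2$, which bounds $\int_0^1|\ddot c|$.

\begin{lem}\label{stab}
In a small chart, let $K\subset\overline B\times\overline B_3$ be compact, and assume that each $(x,y)\in K$ is the initial datum of only one geodesic $\gamma_{x,y}$ on $[0,1]$. For each $r>0$ there is $\theta\in\,]0,1/80]$ with the following property. If $(x,y)\in K$ and $c$ is a $\theta$-geodesic with $c(0)\in\overline B$ and $|c(0)-x|+|\dot c(0)-y|\le3\theta$, then $|c-\gamma_{x,y}|<r$ on $[0,1]$.
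\end{lem}

\begin{proof}
Otherwise \eqref{apriori} and the Ascoli--Arzel\`a theorem would give, as $\theta\to0$, two distinct geodesics with the same initial datum in $K$.
\end{proof}

We close the section with sufficient conditions for our hypotheses. Part (ii) is known (see \cite{min}).

\begin{lem}\label{moduli}
Let $F$ be of class $C^{1,\omega}$.
\begin{itemize}
\item[(i)] If \eqref{KO} holds, so does {\rm (U)}.
\item[(ii)] If $\omega(s)=O(s)$, then near any point two sufficiently short geodesics $[0,1]\to M$ with the same endpoints coincide, and every point is normal.
\end{itemize}
\end{lem}

\begin{proof}
The terms $\partial_xL=\frac12(\partial_xg)[y,y]$ and $\partial_x\partial_yL=(\partial_xg)y$ in \eqref{spray} have modulus $C\omega$ in $x$. By Schwarz's theorem, their $y$-derivatives are the continuous functions $(\partial_xg)y$ and $\partial_xg$. Since $g^{-1}$ is $C^1$ and $s=O(\omega(s))$, homogeneity gives, locally in $x$,
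\begin{equation}\label{mod}
|S(x,y)-S(x',y')|\le C\big(R^2\omega(|x-x'|)+R|y-y'|\big)\qquad\text{for }|y|,|y'|\le R.
\end{equation}
Let $\zeta$ be the difference of two geodesics with speeds at most $R$.

(i) Suppose that $\zeta(0)=\dot\zeta(0)=0$. For $t\geq0$ define $Z$ by $\ddot Z=|\ddot\zeta|$ and $Z(0)=\dot Z(0)=0$. Then $|\zeta|\le Z$ and $|\dot\zeta|\le\dot Z$, so $\ddot Z\le C_1(\omega(Z)+\dot Z)$. Therefore $(e^{-2C_1t}\dot Z^2)'\le2C_1\omega(Z)\dot Z$, whence $\dot Z\le C_2\sqrt{Z\omega(Z)}$ on bounded intervals. By \eqref{KO}, $Z\equiv0$. For $t\le0$, use the reversed metric.

(ii) If $\zeta(0)=\zeta(1)=0$, then $\max|\zeta|\le\max|\dot\zeta|\le\max|\ddot\zeta|$. So \eqref{mod} forces $\zeta\equiv0$ when $R$ is small. Together with (i), this gives normality.
\end{proof}

\section{Convexity of the Boundary}\label{s3}

In this section $D\ne M$ is an open set with infinitesimally convex boundary. Condition (U) is assumed only where stated. Let $\varrho$ be the $h$-distance to $M\setminus D$. It is $1$-Lipschitz, and locally semiconcave on $D$ (see \cite{mm}). By Alexandrov's theorem it has a second order Taylor expansion at almost every point of $D$, and $H_\varrho$ is defined at such points.

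\begin{lem}\label{distance}
Each point of $\partial D$ has a neighborhood $V$ for which there is a non-decreasing function $\mu\colon[0,\infty[\to[0,\infty[$, with $\mu(0^+)=0$, such that
\[
H_\varrho(x,y)\le\mu\big(\varrho(x)+|\de\varrho(x)[y]|\big)\qquad\text{for }|y|_h=1
\]
at every $x\in D\cap V$ where $\varrho$ has a second order expansion.
\end{lem}

\begin{proof}
We work in a chart with a smooth $h$-orthonormal frame $(E_i)$, and put $\Psi(x,\xi)=\exp^h_x(\xi^iE_i)$. If $V$ is small, $\varrho(x)$ is below the injectivity radius of $h$, and a point $z\in\partial D$ nearest to $x$ lies in the chart. Write $z=\Psi(x,\varrho(x)e)$ with $|e|=1$, and let $\nu=\partial_\xi\Psi(x,\varrho(x)e)[e]$. This is a unit vector at $z$. Note that $\de\varrho(x)=-h_x(e^iE_i,\cdot)$.

Fix $\alpha>0$. Let $r(t)$ be the second order Taylor polynomial of $\varrho(x+ty)$ minus $\alpha t^2$, so that $r(t)\le\varrho(x+ty)$ for small $t$. Set
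\[
\Phi(w,t)=r(t)-\dist_h(x+ty,w),\qquad \sigma(t)=\Psi(x+ty,r(t)e),\qquad v=\dot\sigma(0).
\]
The function $\Phi$ is smooth near $(z,0)$, with $\partial_w\Phi(z,0)=-h(\nu,\cdot)$ and $\Phi(\sigma(t),t)=0$. Also, $\Phi(w,t)>0$ implies $w\in D$. In particular $\Phi(z,t)\le0=\Phi(z,0)$, so $\partial_t\Phi(z,0)=0$ and $h(\nu,v)=0$. We claim that
\begin{equation}\label{acc}
h\big(\nu,\ddot\sigma(0)-S(z,v)\big)\le0 .
\end{equation}
If $v=0$, this follows from
\[
0\geq\Phi(z,t)-\Phi(\sigma(t),t)=\tfrac12t^2h(\nu,\ddot\sigma(0))+o(t^2).
\]
If $v\ne0$, take an affine function $\tau$ with $\tau(z)=0$ and $\de\tau[v]=1$. Then $\varphi(w)=\Phi(w,\tau(w))$ satisfies \eqref{test}, and $\de\varphi(z)=-h(\nu,\cdot)$. As $\tau(\sigma(t))=t+O(t^2)$ and $\partial_t\Phi(z,0)=0$, we have $\varphi(\sigma(t))=O(t^3)$. By \eqref{chain}, the left-hand side of \eqref{acc} equals $H_\varphi(z,v)$, which is non-positive. The claim is proved.

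Put $a=\varrho(x)+|\dot r(0)|$. Since $\Psi(x,0)=x$ and $|\dot r(0)|\le1$, we have, uniformly in $x$, $y$ and $\alpha$,
\begin{gather*}
z=x+O(a),\qquad v=y+O(a),\\
\ddot\sigma(0)=\ddot r(0)\nu+O(a),\qquad h_z(\nu,\cdot)=-\de\varrho(x)+O(a).
\end{gather*}
Now \eqref{acc} and the uniform continuity of $S$ on compact sets give $\ddot r(0)+\de\varrho(x)[S(x,y)]\le\mu(a)$ for a suitable $\mu$. Let $\alpha\to0$.
\end{proof}

From $\varrho$ we build a substitute for a defining function.

\begin{prop}\label{pu}
There is a continuous function $u\colon M\to[0,\infty[$, positive exactly on $D$, such that
\begin{itemize}
\item[(i)] $u$ is smooth on $D$, $|\de u|_h\le2$, and on each compact subset of $M$ one has $u\geq c\varrho$ for some $c>0$;
\item[(ii)] $\displaystyle\limsup_{D\ni x\to z}\ \max_{|y|_h=1}H_u(x,y)\le0$ for every $z\in\partial D$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\chi(s)=s/(1+\sqrt s)$ and $w=\chi\circ\varrho$. We have $0<\chi'\le1$ and $\chi''(s)\to-\infty$ as $s\to0$. By Lemma~\ref{distance}, for $|y|_h=1$ and $a=|\de\varrho[y]|\le1$,
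\[
H_w(x,y)\le\mu(\varrho+a)+\chi''(\varrho)a^2
\]
almost everywhere near a boundary point. The supremum of the right-hand side over $a\in[0,1]$ tends to $0$ with $\varrho$. So the locally semiconcave function $w$ satisfies (ii) outside a null set, and it remains to smooth it.

Choose concentric coordinate balls $V_j''\Subset V_j\Subset V_j'\Subset D$ such that the $V_j''$ cover $D$, the family $(V_j')$ is locally finite in $D$, and $\operatorname{diam}_hV_j'\le\inf_{V_j'}\varrho$. Put $\eta_j=\frac14\inf_{V_j'}w$. Let $m_j$ be the essential supremum over $V_j'$ of the positive part of $\max_{|y|_h=1}H_w$.

The singular part of the distributional second derivative of $w$ is non-positive, $\de w$ is bounded and $S$ is continuous. Hence the mollifications of $w$ in the chart of $V_j'$ satisfy $H\le(m_j+o(1))|y|_h^2$ on $\overline V_j$. Take a small quadratic function which is negative on $\overline{V_j''}$ and positive on $\partial V_j$, and add it to a sufficiently fine mollification. We obtain a function $u_j$, smooth near $\overline V_j$, and a number $\tau_j\in\,]0,\eta_j]$ with
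\begin{gather*}
|u_j-w|\le\eta_j,\qquad|\de u_j|_h\le2,\qquad H_{u_j}\le(m_j+\eta_j)|y|_h^2\qquad\text{on }\overline V_j,\\
u_j<w-\tau_j\ \text{ on }\overline{V_j''},\qquad u_j>w+\tau_j\ \text{ on }\partial V_j .
\end{gather*}
For $x\in D$, let $u(x)$ be the mean of $\min\{u_j(x)+t_j\mid x\in\overline V_j\}$, where the $t_j$ are independent and have smooth probability densities supported in $[-\tau_j,\tau_j]$. Set $u=0$ off $D$.

The minimum is less than $w(x)$, so the index $j$ plays no role near $\partial V_j$. Thus, locally, $u=\mathcal M(u_{j_1},\dots,u_{j_l})$, where $\mathcal M$ is smooth and concave, and its partial derivatives are non-negative with sum $1$. It follows that $u$ is smooth on $D$, that $|u-w|\le w/2$ and $|\de u|_h\le2$, and that
\[
H_u(x,y)\le\max\{m_j+\eta_j\mid x\in\overline V_j\}\,|y|_h^2 .
\]
As $x\to z\in\partial D$, the balls $V_j'$ containing $x$ shrink to $z$, so this maximum tends to $0$.
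\end{proof}

By compactness, (ii) holds uniformly over compact subsets of $M$, and $H_u\le C|y|_h^2$ over their intersections with $D$. What is not yet known is that $\de u$ stays away from $0$ near $\partial D$. This will come from interior cones.

From now on we fix a small chart, and put
\[
\Cone(x,y,\theta)=\bigcup_{0<t\le\theta}B(x+ty,\theta t).
\]
An open set $O\subset B$ has the {\em $\theta$-cone property} if for each $x\in O$ there is $y\in\overline B_3$ with $\Cone(x,y,\theta)\subset O$. It has the {\em cone property} if this holds for some $\theta>0$.

\begin{lem}\label{grad}
Let $f$ be smooth on an open set $O\subset B$, and suppose that for some $a>0$
\begin{equation}\label{fa}
f\geq a^{-1}\dist(\cdot,\partial O),\qquad\partial^2f[y,y]\le a|y|^2 .
\end{equation}
For each $\theta>0$ there is $\delta_0=\delta_0(a,\theta)>0$ such that $\de f(x)[y]\geq\theta/(2a)$ whenever $x\in O$, $f(x)\le\delta_0$, $|y|\le3$ and $\Cone(x,y,\theta)\subset O$.
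\end{lem}

\begin{proof}
For $0<t\le\theta$ we have $\theta t/a\le f(x+ty)\le f(x)+t\,\de f(x)[y]+5at^2$. Fix such a $t$ with $5at\le\theta/(4a)$, and put $\delta_0=\theta t/(4a)$.
\end{proof}

Observe that $u$ satisfies \eqref{fa} on $D\cap B$, for some $a$.

Let $0<\eps\le1/320$. We call {\em $\eps$-convex} a smooth domain $O\Subset B$ with a defining function $\phi$, positive in $O$, such that $H_\phi(x,y)\le\eps|\de\phi(x)||y|^2$ on $T\partial O$.

\begin{lem}\label{degree}
To an $\eps$-convex domain $O$ one can associate $4\eps$-geodesics $c_{x,y}$, with initial data $(x,y)\in O\times\overline B_5$, such that:
\begin{itemize}
\item[(i)] for all $x,q\in O$ there is $y\in B_3$ for which $c_{x,y}$ lies in $O$ and ends at $q$;
\item[(ii)] if $c_{x,y}$ lies in $O$, $0<\theta\le1/2$, and $c_{x,y'}(1)\in O$ for all $y'\in\overline B(y,2\theta)$, then $\Cone(x,y,\theta)\subset O$.
\end{itemize}
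\end{lem}

\begin{proof}
Take $S'$, smooth for $y\neq0$ and positively homogeneous of degree two, with $|S'-S|\le\eps|y|^2$ over $\overline B_{10}$. Extend the outer unit normal of $\partial O$ to a smooth field $X$ with $|X|\le1$. Let $c_{x,y}$ be the solution of the locally Lipschitz equation
\[
\ddot c=S'(c,\dot c)+3\eps|\dot c|^2X(c).
\]
By \eqref{chain}, at a point where a non-constant solution is tangent to $\partial O$ we have $(\phi\circ c)''\le-\eps|\de\phi||\dot c|^2<0$. Hence a non-constant solution in $\overline O$ can meet $\partial O$ only at its endpoints.

Fix $x\in O$. Let $e(y)=c_{x,y}(1)$, and let $E$ be the set of those $y$ for which $c_{x,y}$ lies in $O$. By \eqref{chord}, $E$ is an open neighborhood of $0$ contained in $B_3$. By the previous paragraph, $e(\partial E)\subset\partial O$. So the Brouwer degree $\deg(e,E,q)$ does not depend on the point $q$ of the connected set $O$. By \eqref{chord}, $0$ is the only preimage of $x$ in $E$, and $e(y)=x+y+O(|y|^2)$. The degree is therefore $1$, which proves (i).

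In (ii), the ball $\overline B(y,2\theta)$ meets $E$ and misses $\partial E$, so it lies in $E$. Let $0<t\le\theta$ and $w\in B(x+ty,\theta t)$. By \eqref{apriori}, $|c_{x,y'}(t)-x-ty'|\le\theta t/2$. Hence the map $y'\mapsto y'+(w-c_{x,y'}(t))/t$ sends $\overline B(y,2\theta)$ into itself. A fixed point $y'$ gives $w=c_{x,y'}(t)\in O$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{exh}
Let $\Omega$ be a connected component of $D\cap B$.
\begin{itemize}
\item[(i)] If $\Omega$ has the cone property, it is the union of an increasing sequence of $\eps_k$-convex domains with $\eps_k\to0$.
\item[(ii)] If {\rm (U)} holds, $\Omega$ has the cone property.
\end{itemize}
\end{prop}

\begin{proof}
Fix $q\in\Omega$. For $0<s\le1$ let
\[
b_s(x)=s^2-|x-(1-s)q|^2,\qquad B^s=\{b_s>0\}.
\]
Since $s\,\partial_sb_s=b_s+s^2(1-|q|^2)+|x-q|^2$, the value $b_s(x)$ increases with $s$ once it is non-negative. So the balls $B^s$ grow from $q$ to $B^1=B$. Fix $s_0,r>0$ with $\overline B(q,2r)\subset B^{s_0}\Subset\Omega$. For $s\in[s_0,1]$ define
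\[
u_s=\frac{u\,b_s}{u+b_s}\ \text{ on }D\cap B^s,\qquad u_s=0\ \text{ elsewhere}.
\]
This function is continuous in $(s,x)$, smooth where it is positive, and non-decreasing in $s$. On $D\cap B^s$ it lies between $\frac12\min\{u,b_s\}$ and $\min\{u,b_s\}$. As a function of $(u,b_s)$ it is concave, with partial derivatives $(u_s/u)^2$ and $(u_s/b_s)^2$. Since $H_{b_s}\le0$ in a small chart,
\[
|\de u_s|\le C,\qquad H_{u_s}\le(u_s/u)^2H_u .
\]
Consequently $u_s$ satisfies \eqref{fa} on $D\cap B^s$, with $a$ independent of $s$. Moreover, there are positive numbers $\kappa(\delta)$, independent of $s$ and tending to $0$ with $\delta$, such that
\begin{equation}\label{kappa}
H_{u_s}(x,y)\le\kappa(\delta)|y|^2\qquad\text{if }u_s(x)=\delta .
\end{equation}
Indeed, Proposition~\ref{pu}(ii) applies where $u\le\sqrt\delta$, and elsewhere $(u_s/u)^2\le\delta$.

Let $O_{s,\delta}$ be the component of $\{u_s>\delta\}$ which contains $q$. It is relatively compact in $D\cap B^s$. For small $\delta$ it contains $B(q,2r)$ for all $s\in[s_0,1]$. By \eqref{kappa}, for any $\eta>0$ and small $\delta$,
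\begin{equation}\label{impl}
|\de u_s|>\eta\text{ on }\partial O_{s,\delta}\quad\Longrightarrow\quad O_{s,\delta}\text{ is $\big(\kappa(\delta)/\eta\big)$-convex.}
\end{equation}
The domains $O_{1,\delta}$ increase to $\Omega$ as $\delta\to0$. If $\Omega$ has the cone property, Lemma~\ref{grad} bounds $|\de u_1|$ from below on $\partial O_{1,\delta}$, uniformly for small $\delta$. This proves (i).

Assume now (U). Let $\theta$ be given by Lemma~\ref{stab} for $r$ and $K=\overline B\times\overline B_3$, and put $\eta=\min\{s_0,\theta/(7a)\}$. Take $\delta<\delta_0(a,\theta)$ so small that also $\kappa(\delta)\le\eta\theta/4$. We claim that, for each $s\in[s_0,1]$, the following are equivalent:
\begin{itemize}
\item[(A)] $|\de u_s|>\eta$ on $\partial O_{s,\delta}$;
\item[(B)] $O_{s,\delta}$ has the $\theta$-cone property.
\end{itemize}
If (B) holds, Lemma~\ref{grad} gives $|\de u_s|\geq\theta/(6a)$ at the points of $O_{s,\delta}$ close to its boundary, and (A) follows. If (A) holds, $O_{s,\delta}$ is $\theta/4$-convex by \eqref{impl}. Given $x\in O_{s,\delta}$, take $c_{x,y}$ ending at $q$ as in Lemma~\ref{degree}(i). For $|y'-y|\le2\theta$, both $q$ and $c_{x,y'}(1)$ are at distance less than $r$ from $\gamma_{x,y}(1)$. So $c_{x,y'}(1)\in B(q,2r)\subset O_{s,\delta}$, and Lemma~\ref{degree}(ii) gives (B).

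Let $I$ be the set of those $s$ for which (A) and (B) hold. Since $|\de u_{s_0}|$ tends to $2s_0$ at $\partial B^{s_0}$, we have $s_0\in I$ for small $\delta$. Let $\sigma=\sup I$. A path in $O_{\sigma,\delta}$ starting at $q$ lies, by compactness, in $O_{s,\delta}$ for some $s\in I$. So $O_{\sigma,\delta}=\bigcup_{s\in I}O_{s,\delta}$. This set satisfies (B), hence $\sigma\in I$.

Suppose that $\sigma<1$. By (A), $\overline O_{\sigma,\delta}$ has a compact neighborhood $V\subset D\cap B^\sigma$ with $u_\sigma<\delta$ on $\partial V$ and $|\de u_\sigma|>\eta$ on $V\setminus O_{\sigma,\delta}$. These two inequalities persist for $u_s$ when $s$ is slightly larger than $\sigma$. Then $O_{\sigma,\delta}\subset O_{s,\delta}\subset V$, and $s$ satisfies (A), a contradiction.

Therefore $O_{1,\delta}$ has the $\theta$-cone property for all small $\delta$, and so does $\Omega$.
\end{proof}

\begin{lem}\label{key}
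Let $\Omega=\bigcup_kO_k$ be an exhaustion as in Proposition~\ref{exh}(i), and let $c^k_{x,y}$ be the curves associated to $O_k$ by Lemma~\ref{degree}. Suppose that $c^k_{x_k,y_k}$ lies in $O_k$ and that $(x_k,y_k)\to(x,y)$. Suppose also that only one geodesic $\gamma$ on $[0,1]$ has initial datum $(x,y)$, and that $\gamma(1)\in\Omega$. Then there is $\theta>0$ such that $\Omega$ contains $\Cone(x_k,y_k,\theta)$ for all large $k$, and hence also $\Cone(x,y,\theta)$.
\end{lem}

\begin{proof}
Take $r$ with $\overline B(\gamma(1),r)\subset\Omega$, and let $\theta$ be given by Lemma~\ref{stab} for $K=\{(x,y)\}$. For large $k$ and $|y'-y_k|\le2\theta$ we get $c^k_{x_k,y'}(1)\in B(\gamma(1),r)\subset O_k$. Apply Lemma~\ref{degree}(ii).
\end{proof}

We can now extend \cite[Proposition 3.2]{bcgs}.

\begin{prop}\label{hopf}
Assume {\rm (U)}. If $\gamma\colon[0,b]\to M$ is a geodesic with $\gamma(0)\in\partial D$ and $\gamma(]0,b])\subset D$, then $\liminf_{t\to0^+}\varrho(\gamma(t))/t>0$.
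\end{prop}

\begin{proof}
Use a small chart centered at $\gamma(0)$, and rescale the parameter so that $\gamma([0,2])\subset B$. Let $\Omega$ be the component of $D\cap B$ containing $\gamma(]0,2])$, and let $(O_k)$ be the exhaustion given by Proposition~\ref{exh}.

For fixed $a\in\,]0,1]$, Lemma~\ref{stab} shows that $c^k_{\gamma(a),\dot\gamma(a)}$ converges uniformly to $\gamma(a+\cdot)$. So it lies in $O_k$ for large $k$. After passing to a subsequence of $(O_k)$, Lemma~\ref{key} applies with $(x_k,y_k)=(\gamma(1/k),\dot\gamma(1/k))$. Thus $\Cone(\gamma(0),\dot\gamma(0),\theta)\subset D$ for some $\theta>0$. Since $\gamma(t)=\gamma(0)+t\dot\gamma(0)+O(t^2)$, the result follows.
\end{proof}

\begin{cor}\label{limit}
Assume {\rm (U)}. If curves $c_k\colon[0,1]\to D$ converge in $C^2$ to a geodesic $\gamma$ with endpoints in $D$, then $\gamma$ lies in $D$.
\end{cor}

\begin{proof}
By \eqref{chain} and Proposition~\ref{pu}, $(u\circ c_k)''\le C$. So $u\circ\gamma$ is semiconcave, and it is non-negative. Suppose that it vanishes somewhere, and let $t_0\in\,]0,1[$ be its last zero. This is an interior minimum, so $u(\gamma(t))\le C(t-t_0)^2/2$. That contradicts Proposition~\ref{hopf} on $[t_0,1]$.
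\end{proof}

\begin{remark}\label{geomC1}
If $D$ is a $C^1$ domain, a geodesic in $\overline D$ is tangent to $\partial D$ at every interior contact. Under (U), Proposition~\ref{hopf} then shows that {\em every} geodesic in $\overline D$ with endpoints in $D$ lies in $D$. So, for $C^1$ domains, Theorem~\ref{tB} also holds with the definition of geometric convexity used in \cite{bcgs}.
\end{remark}

\begin{prop}\label{loc}
Let the small chart be centered at $p\in\partial D$, and assume that $\exp_p$ is well defined and injective on $\overline B_3$. Let $\Omega$ be a component of $D\cap B$ with the cone property and with $p\in\partial\Omega$. Then there is $\xi\in T_p^*M$ such that $\xi[y]>0$ whenever $|y|\le3$ and $\exp_p(y)\in\Omega$.
\end{prop}

\begin{proof}
Take $x_k\in\Omega$ such that $x_k\to p$ and $\de u(x_k)$ converges to some $\xi$. Take an exhaustion as in Proposition~\ref{exh}(i); we may assume that $x_k\in O_k$.

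Let $|y|\le 3$ and $q=\exp_p(y)\in\Omega$. For large $k$, Lemma~\ref{degree}(i) gives $y_k\in B_3$ such that $c^k_{x_k,y_k}$ lies in $O_k$ and ends at $q$. These curves are bounded in $C^2$, and each of their $C^1$ limits is a geodesic from $p$ to $q$. By the injectivity of $\exp_p$, it follows that $y_k\to y$. Lemmas~\ref{key} and~\ref{grad} now give $\de u(x_k)[y_k]\geq\theta/(2a)$ for large $k$. Hence $\xi[y]>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{tA}]
Replace $M$ by a small neighborhood of $p$, and let $D$ be the inner side of $N$. Choose coordinates centered at $p$ with $T_pN=\{y^n=0\}$ and with $e_n$ pointing into $D$. After a large dilation, the chart is small, $\exp_p$ is well defined and injective on $\overline B_3$, and
\[
\Omega:=D\cap B=\{x\in B\mid\phi(x)>0\},\qquad\phi(x)=x^n-\psi(x^1,\dots,x^{n-1}),
\]
where $\psi$ is $\frac1{10}$-Lipschitz and $\psi(0)=0$. For $x\in\Omega$, $w\in B(e_n/2,1/8)$ and $t\in[0,1]$ we have
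\[
\phi(x+t(w-x))\geq(1-t)\phi(x)+t\big(\tfrac38-\tfrac1{10}-\tfrac2{10}\big)>0 .
\]
Thus $\Omega$ is connected and has the $\frac18$-cone property. By Proposition~\ref{loc}, a hyperplane $\Pi\subset\ker\xi$ meets the requirement in the definition of local convexity, and $\Pi=T_pN$ by Remark~\ref{classical}. The same argument applies to the reversed metric.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{tB}]
By Lemma~\ref{easy}, geometric and local convexity each imply infinitesimal convexity. Conversely, let $\partial D$ be infinitesimally convex. Geodesics converging in $C^1$ converge in $C^2$, so Corollary~\ref{limit} gives geometric convexity. At a normal point, local convexity follows from Propositions~\ref{exh}(ii) and~\ref{loc}, applied to $F$ and to the reversed metric.
\end{proof}

\begin{remark}
These proofs use only the continuity and the homogeneity of $S$. Hence Theorems~\ref{tA} and~\ref{tB} hold for every continuous spray, and in particular for $C^1$ semi-Riemannian metrics.
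\end{remark}

\section{Convexity of a Domain}\label{s4}

Let $F$ and $D$ be as in Theorem~\ref{tC}, with $\partial D$ infinitesimally convex. Let $u$ be given by Proposition~\ref{pu}; if $D=M$, take $u\equiv1$. Fix $p,q\in D$. Let $\Lambda$ be the Hilbert manifold of $H^1$ curves $[0,1]\to D$ from $p$ to $q$, and put $J(\gamma)=\frac12\int_0^1F^2(\gamma,\dot\gamma)\,\de t$. We write $\cat$ for the Lusternik--Schnirelman category in $\Lambda$. Two known facts will be used.
\begin{itemize}
\item[(P1)] Let $\hat J$ be the energy of a $C^\infty$ Finsler metric on $D$ whose closed symmetrized balls are compact. It has locally Lipschitz differential and satisfies the Palais--Smale condition, and its critical points are the geodesics from $p$ to $q$ \cite{me,cjm,cjs}. Hence, by \cite{pal}, its sublevels have finite category, and each finite number $\inf_{\cat A\geq m}\sup_A\hat J$, $m\geq1$, is a critical value.
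\item[(P2)] If $D$ is not contractible, $\Lambda$ contains compact sets of arbitrarily large category \cite{fh}.
\end{itemize}

Let $D_R$ be the open ball of center $p$ and radius $R$ for the intrinsic distance of $(D,h)$. The curves in $D$ from $p$ to $q$, or from $p$ to $p$, whose $F$-length is below a given bound all lie in one compact set $\overline D\cap\overline B_s(p,r)$. On this set $F$ and $|\cdot|_h$ are comparable, so these curves also lie in one $D_R$.

\begin{lem}\label{global}
For each $R>0$ there is $\eta>0$ such that $|\de u|_h\geq\eta$ on $D_R\cap\{u\le\eta\}$.
\end{lem}

\begin{proof}
We may assume that $D\neq M$. Cover the compact set $\overline D_R\subset M$ by the unit balls $U_1,\dots,U_l$ of finitely many small charts. Take $\ell>0$ such that each $h$-ball of radius $2\ell$ centered in $D_R$ lies in some $U_i$. Call {\em piece} a component of some $D\cap U_i$.

By Proposition~\ref{exh}(ii), a piece $\Omega$ has the $\theta$-cone property for some $\theta$. For $0<t\le\theta$, each point of $\Omega$ is joined, by a segment in $\Omega$ of length at most $3t$, to the compact set $\{x\mid B(x,\theta t)\subset\Omega\}$. So pieces are totally bounded for the intrinsic distance of $D$.

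The ball $D_\ell$ lies in one piece. Suppose that $R'\le R$ and that $D_{R'}$ is covered by finitely many pieces. Then it contains a finite $\ell$-net. The intrinsic balls of radius $2\ell$ around the points of the net cover $D_{R'+\ell}$. Each of them is connected, hence lies in a piece. By induction, $D_R$ is covered by finitely many pieces. Apply Lemma~\ref{grad} to $u$ on each of them.
\end{proof}

Rather than adding a potential to $J$, as in \cite{bcgs}, we penalize by a conformal factor. This avoids curves with vanishing velocity.

Choose $C^\infty$ Finsler metrics $F_k\geq F/2$ on $M$ whose fundamental tensors $g_k$ converge to $g$ in $C^1_{\rm loc}(TM\setminus0)$. To construct them, average $L(x+\xi,Ay)$ in each chart against smooth probability densities concentrated near $\xi=0\in\R^n$ and near $A=\mathrm{Id}\in GL(n)$. Then patch the results by a partition of unity on $M$. Both operations preserve homogeneity and positive definiteness. The corresponding maps $S_k$ converge to $S$ locally uniformly.

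On $D$ we put
\[
\hat F_k=e^{1/(ku)}F_k,
\]
and we denote by $J_k$ the energy of $\hat F_k$. Then $J_k\geq J/4$, and $J_k\to J$ uniformly on compact subsets of $\Lambda$.

Fact (P1) applies to $\hat F_k$. Indeed, a closed symmetrized ball around $p$ is covered by loops at $p$ of bounded $\hat F_k$-length. These loops lie in a compact subset of $\overline D$, on which $|\de(\log u)[y]|\le2|y|_h/u\le Ck\hat F_k(x,y)$. So $u$ is bounded away from $0$ on them, and the ball is compact.

\begin{lem}\label{finitecat}
For every $c>0$, $\cat\{J\le c\}<\infty$.
\end{lem}

\begin{proof}
The curves with $J\le c$ lie in some $D_R$ and have bounded $h$-energy. Let $\beta\colon D\to[0,1]$ be smooth, zero at $p$ and $q$, and equal to $1$ outside a compact subset of $D$. Let $\Theta_t$ be the flow of $X=\beta\nabla^hu$. It is defined on $D$ for all $t\geq0$, because $|X|_h\le2$ and $u$ does not decrease along it. For $t\in[0,1]$ it maps $D_R$ into $D_{R+2}$.

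Take $\eta\le1$ as in Lemma~\ref{global} for $R+2$, and so small that $\beta=1$ on $\{u\le\eta\}$. Then $u\circ\Theta_1\geq\eta^2$ on $D_R$, so $\Theta_1(D_R)$ is relatively compact in $D$. On $D_{R+2}$, the bounds on $\de u$ and $H_u$ give $h(\nabla^h_yX,y)\le C|y|_h^2$. Hence $|\de\Theta_1|_h\le e^C$ on $D_R$.

It follows that $\gamma\mapsto\Theta_t\circ\gamma$ deforms $\{J\le c\}$, within $\Lambda$, into a sublevel of $J_1$. The latter has finite category by (P1).
\end{proof}

\begin{prop}\label{conv}
Let $\gamma_k$ be critical points of $J_k$ with $\sup_kJ_k(\gamma_k)<\infty$. Then, along a subsequence, $\gamma_k$ converges in $C^2$ to a geodesic $\gamma\in\Lambda$ of $F$, and $J_k(\gamma_k)\to J(\gamma)$.
\end{prop}

\begin{proof}
The curves $\gamma_k$ lie in some $D_R$. Their $\hat F_k$-speeds are constant and bounded, so their $h$-speeds are bounded. Put $\lambda_k=1/(ku^2(\gamma_k))$. The Euler--Lagrange equation of $J_k$ reads
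\begin{equation}\label{EL}
\ddot\gamma_k=S_k(\gamma_k,\dot\gamma_k)-\lambda_k\big(F_k^2\,g_k^{-1}\de u-2\,\de u[\dot\gamma_k]\,\dot\gamma_k\big),
\end{equation}
where $F_k$ and $g_k$ are evaluated at $(\gamma_k,\dot\gamma_k)$.

We claim that $\max\lambda_k\to0$. The maximum is attained at a minimum point $t_k$ of $u\circ\gamma_k$. Suppose that $\lambda_k(t_k)\geq c>0$ along a subsequence. Then $u(\gamma_k(t_k))\to0$. So, for large $k$, the curve $\gamma_k$ is not constant, $t_k\in\,]0,1[$, and $\de u[\dot\gamma_k(t_k)]=0$. By \eqref{chain}, \eqref{EL}, Proposition~\ref{pu} and Lemma~\ref{global}, at $t_k$ we have
\begin{align*}
0\le(u\circ\gamma_k)''&=H_u(\gamma_k,\dot\gamma_k)+\de u[S_k-S]-\lambda_kF_k^2\,g_k^{-1}(\de u,\de u)\\
&\le\big(o(1)-c'\eta^2\big)|\dot\gamma_k|_h^2,
\end{align*}
with $c'>0$ independent of $k$. This is impossible for large $k$, and the claim follows.

By \eqref{EL} and the Ascoli--Arzel\`a theorem, a subsequence converges in $C^2$ to a geodesic $\gamma$ of $F$. It lies in $D$ by Corollary~\ref{limit}. Finally, $1/(ku(\gamma_k))=\lambda_ku(\gamma_k)\to0$ uniformly, so the energies converge.
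\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{tC}]
Let $\partial D$ be infinitesimally convex, and put $c_{k,m}=\inf_{\cat A\geq m}\sup_AJ_k$. We have $c_{k,1}=\inf J_k$, so $\limsup_kc_{k,1}\le\inf J$. By (P1) and Proposition~\ref{conv}, some geodesic minimizes $J$ on $\Lambda$. It therefore minimizes length as well, and $D$ is convex.

Suppose that $D$ is not contractible. Given $c>0$, use Lemma~\ref{finitecat} to choose $m>\cat\{J\le c\}$. By (P2) there is a compact set $K\subset\Lambda$ with $\cat K\geq m$. Then
\[
c/4\le c_{k,m}\le\max_KJ_k,
\]
and the right-hand side is bounded in $k$. By (P1) and Proposition~\ref{conv}, there is a geodesic $\gamma\in\Lambda$ with $J(\gamma)\geq c/4$. Its length is $\sqrt{2J(\gamma)}$, and $c$ is arbitrary.

For the converse, let $D$ be convex and suppose that $\partial D$ is not infinitesimally convex at $z$.

Assume first that $g$ is $C^{1,1}_{\rm loc}$, and take $\gamma_k\to\gamma$ as in Lemma~\ref{easy}. The curves $\gamma_k$ show that the distance in $D$ from $\gamma(-t)$ to $\gamma(t)$ is $O(t)$. For small $t>0$, a minimizing geodesic in $D$ between these points is a reparametrization of $\gamma|_{[-t,t]}$, by Lemma~\ref{moduli}(ii). This is absurd, since $\gamma(0)\notin D$.

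Assume now that $D=\{\phi>0\}$ near $z$, with a $C^2$ defining function $\phi$. Take $y\in T_z\partial D$ with $H_\phi(z,y)>0$. In a small chart centered at $z$ choose, for small $t>0$, points $x_t,x_t'\in D$ tending to $z$, with $x_t'-x_t=ty+o(t)$ and $\phi(x_t)+\phi(x_t')=o(t^2)$. The minimizing geodesics $c_t\colon[0,1]\to D$ from $x_t$ to $x_t'$ shrink to $z$. By \eqref{chord}, $\dot c_t=ty+o(t)$ uniformly. Hence $(\phi\circ c_t)''=t^2H_\phi(z,y)+o(t^2)$, and $\phi(c_t(1/2))<0$ for small $t$. This is again absurd.
\end{proof}

\section{Regularity of the Metric}\label{s5}

Both counterexamples are metrics $A(s,z)\,\de s^2+\de z^2$ on $\R^2$ with $A\geq1/2$, so they are complete. Their geodesics satisfy $\ddot z=\frac12\partial_zA\,\dot s^2$. In both cases $A=1$ and $\de A=0$ on the $s$-axis. So $S$ vanishes over this axis, which is a geodesic.

\begin{prop}\label{ex1}
If \eqref{KO} fails, there is a $C^{1,\omega}$ metric of this form for which $D=\{z>0\}$ has the properties stated in Theorem~\ref{tD}(ii).
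\end{prop}

\begin{proof}
Let $W(z)=\int_0^{|z|}\omega$ and $A=1+W(z)$. This metric is $C^{1,\omega}$, and $\partial D$ is infinitesimally convex because the Hessian of $z$ vanishes on it. By concavity, $W(z)\geq z\omega(z)/2$ for $z>0$. So
\[
T=\sqrt{A(1)}\int_0^1\frac{\de z}{\sqrt{W(z)}}<\infty .
\]
Consider a unit speed geodesic with $z(0)=z_0\in\,]0,1[$ and $\dot z(0)=0$. The quantity $A\dot s$ is a non-zero constant. Hence $z$ is strictly convex, $z\geq z_0$, and
\[
\dot z^2=\frac{W(z)-W(z_0)}{A(z)}\geq\frac{W(z-z_0)}{A(1)}\qquad\text{as long as }z\le1 .
\]
Thus the geodesic reaches height $1$, in both directions, within time $T$.

Take $s(0)=0$ and let $z_0\to0$. A subsequence of these geodesics converges in $C^1$ on $[-T,T]$. The limit has its endpoints in $\{z\geq1\}$ and passes through the origin. So $\partial D$ is not geometrically convex.

Finally, a geodesic in $D$ from $(-2T,1)$ to $(2T,1)$ would have $\dot s\neq0$, so $z$ would be strictly convex with an interior minimum. By the above, its length would be at most $2T$. But these points are at distance at least $4T$.
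\end{proof}

\begin{prop}\label{ex2}
If $\omega(s)/s\to\infty$ as $s\to0$, there are a $C^{1,\omega}$ metric of this form satisfying {\rm (U)} and a function $\psi\in C^\infty(\R)$ such that the boundary of $D=\{z>\psi(s)\}$ is infinitesimally convex, but not locally convex at the origin.
\end{prop}

\begin{proof}
Replace $\omega$ by its minimum with the modulus which equals $s\log(e/s)$ on $]0,1]$ and $1$ afterwards. The hypothesis is preserved, and (U) will follow from Lemma~\ref{moduli}(i).

We insert thin spherical strips along the $s$-axis. Let $\beta\colon\R\to[0,1]$ be smooth, supported in $]-20,20[$ and equal to $1$ on $[-12,12]$. For $k\geq1$ put $\lambda_k=100\cdot2^k$ and $\sigma_k=\lambda_k(s-2^{-k})$. Choose $a_k>0$ with
\[
\lambda_ka_k\le\tfrac1{100},\qquad\lambda_k^2a_k\le2^{-k}\omega(a_k),
\]
and set
\[
A=1-\sum_kA_k,\qquad A_k=\beta(\sigma_k)\,\beta(z/a_k)\sin^2(\lambda_kz).
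\]
The $A_k$ have disjoint supports, and $0\le A_k\le1/25$. Moreover $|\de A_k|\le C\lambda_k^2a_k$ and $|\partial^2A_k|\le C\lambda_k^2$. Since $\min\{t,a\}\le a\,\omega(t)/\omega(a)$ for all $t,a>0$, we get
\[
|\de A_k(x)-\de A_k(x')|\le2C\lambda_k^2\min\{|x-x'|,a_k\}\le2^{1-k}C\,\omega(|x-x'|).
\]
Thus the series converges in $C^{1,\omega}$.

On the rectangle $Q_k=\{|\sigma_k|<12,\ |z|<12a_k\}$ we have $A=\cos^2(\lambda_kz)$. So the metric there is that of a round sphere, with longitude $\sigma_k$ and latitude $\lambda_kz$. Along any geodesic in $Q_k$ other than a meridian, $Z=\tan(\lambda_kz)$ satisfies $\de^2Z/\de\sigma_k^2=-Z$.

Let $\zeta_0(\sigma)=\sin\sigma$ on $[0,3\pi]$ and $\zeta_0=0$ elsewhere. Then $\zeta_0''+\zeta_0$ is the sum of the Dirac masses at $0$ and $3\pi$. Convolving with a non-negative mollifier supported in $[-1,1]$, we obtain a smooth function $\zeta$, supported in $[-1,11]$, with
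\[
\zeta''+\zeta\geq0,\qquad\zeta(3\pi/2)<0 .
\]
Define
\[
\psi(s)=\sum_k\lambda_k^{-1}\arctan\big(b_k\zeta(\sigma_k)\big),
\]
where $b_k>0$ is so small that the $C^k$ norm of the $k$-th term is less than $a_k$. Then $\psi$ is smooth.

In $Q_k$ the domain $D$ is defined by $\phi=Z-b_k\zeta(\sigma_k)$. Along a geodesic tangent to $\partial D$ we have, at the point of contact,
\[
\frac{\de\phi}{\de\sigma_k}=0,\qquad\frac{\de^2\phi}{\de\sigma_k^2}=-b_k(\zeta+\zeta'')\le0 .
\]
So $H_\phi\le0$ on $T\partial D$ in $Q_k$. At the boundary points outside all the $Q_k$, the functions $\psi$, $\psi'$, $\psi''$ and $S$ vanish, and so does the Hessian of $z-\psi(s)$. Hence $\partial D$ is infinitesimally convex.

The $s$-axis is a geodesic tangent to $\partial D$ at the origin. It meets $D$ at the points where $\sigma_k=3\pi/2$, and these converge to the origin. So $\partial D$ is not locally convex there.
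\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{tD}]
The affirmative statements follow from Lemma~\ref{moduli} and Theorem~\ref{tB}. By concavity, $\omega(s)/s$ either is bounded or tends to infinity as $s\to0$. So Propositions~\ref{ex1} and~\ref{ex2} give the remaining statements for $n=2$.

For $n>2$, take the product with Euclidean $\R^{n-2}$. Its geodesics are the pairs of geodesics of the two factors, so all the stated properties are preserved.
\end{proof}

\end{document}
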